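\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Algebraic graphs and the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A longstanding conjecture says that the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{s,s}$-free graphs is tight, and Conlon asked whether the same holds for $K_{s,t}$ with parts of any sizes. We show that both statements fail for algebraic graphs, that is, graphs defined by formulas of bounded length over finite fields of large characteristic. If $4\le s\le t$ and $t\ge6$, such graphs miss the bound by a power of the number of vertices at the critical part sizes, however many variables and equations are used. For graphs of density $\Omega(1/q)$ over $\FF_q$, as in the classical constructions, we settle every case, including $K_{3,4}$ and $K_{4,4}$.
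\end{abstract}

\maketitle

\section{Introduction}

Call a bipartite graph $G=(U,V;E)$ \emph{$K_{s,t}$-free} if no $s$ vertices of $U$ have $t$ common neighbours in $V$. Zarankiewicz~\cite{Z} asked for the largest number $z(m,n;s,t)$ of edges in such a graph with $|U|=m$ and $|V|=n$. The theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} gives the two bounds
\begin{equation}\label{eq:kst}
z(m,n;s,t)=O(mn^{1-1/s}+n)\qquad\text{and}\qquad z(m,n;s,t)=O(nm^{1-1/t}+m),
\end{equation}
which coincide when $m=n^{t/s}$. Conlon~\cite{Con} observed that a matching construction at this one point would determine the order of $z(m,n;s,t)$ everywhere, and he posed the following problem.

\begin{question}[Conlon~\cite{Con}]\label{qn}
For fixed $2\le s\le t$, does $z(m,n;s,t)=\Omega(mn^{1-1/s})$ hold throughout the range $m\le n^{t/s}$?
\end{question}

The case $s=t$ is the bipartite form of the old conjecture that there are $K_{s,s}$-free graphs with $n$ vertices and $\Omega(n^{2-1/s})$ edges. The answer is known to be positive for $s=2$, by work of Alon, Mellinger, Mubayi and Verstra\"ete~\cite{AMMV}, and for $s=t=3$, by work of Brown~\cite{Bro}. For $t$ much larger than $s$, part of the range is covered by the norm graphs of~\cite{KRS,ARS} and by the random algebraic constructions of~\cite{BBK,Con,Bukh}. In particular, Bukh~\cite{Bukh} reached $m=n$ for $t\ge 3^{s+o(s)}$. All of these graphs come from polynomial equations over finite fields. The aim of this paper is to show that such equations cannot finish the job.

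We say that $G=(U,V;E)$ has \emph{complexity at most $C$ over $\FF_q$} if $U,V\subseteq\FF_q^C$ and each of $U$, $V$ and $E$ is defined by a first-order formula of length at most $C$ in the language of rings, with arbitrary parameters from $\FF_q$. This is the setting of Tao's algebraic regularity lemma~\cite{Tao}. It allows polynomial equations and inequations with arbitrary coefficients, norms and traces from extensions of bounded degree, and conditions with quantifiers, such as asking that a polynomial take a square value. Implied constants may depend on $s$, $t$ and $C$, and so may the meaning of ``large characteristic''.

\begin{theorem}\label{thm:main}
Fix $s\ge4$, $t\ge6$ and $C$. If $\FF_q$ has large characteristic, then every $K_{s,t}$-free graph of complexity at most $C$ over $\FF_q$ with $|U|=m$ and $|V|=n$ has
\[O\bigl(q^{-1/s}mn^{1-1/s}+q^{-1/t}nm^{1-1/t}+m+n\bigr)\]
edges.
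\end{theorem}

Since $n\le q^C$, the saving over~\eqref{eq:kst} at the critical point is polynomial.

\begin{corollary}
Fix $4\le s\le t$ with $t\ge6$, fix $C$ and let $\varepsilon=1/(Ct)$. In large characteristic, a $K_{s,t}$-free graph of complexity at most $C$ with $m=\Theta(n^{t/s})$ has $O(mn^{1-1/s-\varepsilon})$ edges. In particular, for $s\ge6$, a $K_{s,s}$-free graph of complexity at most $C$ with parts of size $n$ has $O(n^{2-1/s-\varepsilon})$ edges.
\end{corollary}

Theorem~\ref{thm:main} places no restriction on the number of equations defining an edge. The constructions above use a single equation and so have density $\Theta(1/q)$. For such graphs we can also treat the smallest cases, among them $(s,t)=(3,4)$, which Conlon singled out, and $K_{4,4}$.

\begin{theorem}\label{thm:one}
Fix $s\ge3$, $t\ge4$ and $C$. If $\FF_q$ has large characteristic, then every graph of complexity at most $C$ over $\FF_q$ with $|U|\ge q^t/C$, $|V|\ge q^s/C$ and $|E|\ge|U||V|/(Cq)$ contains a $K_{s,t}$.
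\end{theorem}

Thus, for $2\le s\le t$, algebraic graphs of density $\Theta(1/q)$ in large characteristic attain the critical point of Question~\ref{qn} exactly when $s=2$ or $s=t=3$. We stress that these are theorems about a class of graphs. They give no new bound on $z(m,n;s,t)$ itself, and Question~\ref{qn} remains open for arbitrary graphs.

The closest earlier result is due to Blagojevi\'c, Bukh and Karasev~\cite{BBK}, who used equivariant topology to find large grids in real hypersurfaces. For example, every smooth hypersurface in $\mathbb R^4\times\mathbb R^4$ contains a $5\times5$ grid. This excludes constructions by one equation that also work over $\mathbb R$. As they point out, it does not apply to equations that depend on the field. Indeed, the analogous statement over $\FF_q$ is false, since Ball and Pepe~\cite{BP} showed that the corresponding projective norm graph is $K_{5,5}$-free. Bukh and Jiang~\cite{BJ} studied the structure of grid-free hypersurfaces over algebraically closed fields. The difficulty over $\FF_q$ is that a copy of $K_{s,t}$ must have all its vertices in the ground field. Brown's graph, for instance, has very large complete bipartite subgraphs over $\overline{\FF}_q$.

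The idea of the proof is as follows. At the critical density, counting produces a $K_{s,t-1}$. We arrange that one of its $t-1$ common neighbours is a double point, by making just two of the $s$ neighbourhoods tangent there, and then perturb so that this point splits into two. Most of the work goes into showing that the two new points can be taken to be rational. For this we use the symplectic structure of the conormal bundle of the edge set, an object familiar from the theory of Radon transforms~\cite{GS}.

\section{Definable sets and manifolds}

For integers $s,t\ge2$ and $r\ge1$, let $A(s,t,r)$ be the following assertion: for every $C$, if $\FF_q$ has large characteristic, then every graph of complexity at most $C$ over $\FF_q$ with
\begin{equation}\label{eq:dense}
|U|\ge q^{tr}/C,\qquad |V|\ge q^{sr}/C,\qquad |E|\ge|U||V|/(Cq^r)
\end{equation}
contains a $K_{s,t}$. We will prove $A(4,6,r)$ for all $r$, as well as $A(3,4,1)$. The other cases follow by passing to a neighbourhood.

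\begin{lemma}\label{lem:link}
$A(s,t,r)$ implies both $A(s+1,t,r)$ and $A(s,t+1,r)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first implication. Let $m=|U|$ and $n=|V|$. Let $U_0$ be the set of vertices in $U$ of degree at least $|E|/(2m)$, so that at least $|E|/2$ edges meet $U_0$. By the Cauchy--Schwarz inequality,
\[\sum_{u\in U_0}e(U,N(u))\ge\frac1n\Bigl(\sum_{u\in U_0}|N(u)|\Bigr)^2\ge\frac{|E|}{2n}\sum_{u\in U_0}|N(u)|.\]
Hence some $u\in U_0$ has $e(U,N(u))\ge|N(u)||E|/(2n)$. The graph between $U\setminus\{u\}$ and $N(u)$ has bounded complexity and satisfies~\eqref{eq:dense} for $(s,t,r)$ with a larger $C$. A $K_{s,t}$ in this graph extends by $u$ to a $K_{s+1,t}$.
\end{proof}

We need the following standard facts, due to Ax~\cite{Ax} and to Chatzidakis, van den Dries and Macintyre~\cite{CDM} (see also~\cite{FJ,Tao}).

\begin{lemma}\label{lem:psf}
Let $\FF$ be an ultraproduct of finite fields $\FF_q$ with $q\to\infty$.
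\begin{enumerate}
\item Every geometrically irreducible variety over $\FF$ has a Zariski dense set of $\FF$-points. Any finite system of polynomial equations and inequations over $\FF$ that is solvable in the Laurent series field $\FF((\tau))$ is solvable in $\FF$.
\item Every definable set over $\FF$ is a coordinate projection of the set of $\FF$-points of an algebraic set.
\item A nonempty set defined over $\FF_q$ by a formula of bounded length has size $\Theta(q^d)$ for a bounded integer $d\ge0$. In the ultraproduct, $d$ is the dimension of the Zariski closure of the set.
\end{enumerate}
\end{lemma}

Now let $k$ be a field of characteristic zero that is complete with respect to a nontrivial absolute value. Manifolds are analytic manifolds over $k$, and submanifolds are locally closed. The implicit function theorem, the constant rank theorem and Frobenius' theorem all hold in this setting~\cite{Bou,Ser}. The rank of an analytic map is locally constant on a dense open set, so we will often shrink a manifold to make ranks constant. The $k$-points of a smooth irreducible variety form a manifold, any nonempty open subset of which is Zariski dense. Varieties need not be closed.

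A \emph{graph of type $(a,b;r)$} is a nonempty submanifold $G$ of codimension $r$ in a product $X\times Y$ of manifolds of dimensions $a$ and $b$. We call the elements of $X$ \emph{points} and those of $Y$ \emph{blocks}, and we write $X_y$ and $Y_x$ for the sets of neighbours of $y$ and $x$. A $K_{s,t}$ consists of $s$ blocks and $t$ points. We say that $G$ is \emph{$s$-finite} if any $s$ distinct blocks have finitely many common neighbours. The next lemma is the analogue of~\eqref{eq:kst}.

\begin{lemma}\label{lem:kst}
Let $s\ge2$ and $b>r\ge0$. A graph of type $(a,b;r)$ with $a>sr$ is not $s$-finite. If a graph of type $(sr,b;r)$ is $s$-finite, then both of its projections are submersions on a dense open set.
\end{lemma}

\begin{proof}
Shrink $G$ so that it maps submersively onto a submanifold of $X$ of dimension $a-e$. The fibres have dimension $b-r+e\ge1$. The tuples $(x,y_1,\dots,y_s)$ with distinct $y_i\in Y_x$ therefore form a nonempty manifold of dimension
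\[a-e+s(b-r+e)>sb.\]
Its projection to $Y^s$ has a fibre of positive dimension, which proves the first claim. If a projection had constant corank $e\ge1$ on an open set, we would obtain a graph of type $(sr-e,b;r-e)$ or $(sr,b-e;r-e)$, contradicting the first claim.
\end{proof}

Suppose that both projections of $G$ are submersions, and let $T_{x,y}$ be the tangent space of $X_y$ at $x$. The \emph{conormal bundle} of $G$ consists of the quadruples $(x,y,\xi,\eta)$ with $(x,y)\in G$ and $(\xi,\eta)\in T_x^*X\times T_y^*Y$ vanishing on the tangent space of $G$. Each of $\xi$ and $\eta$ determines the other, and $\xi$ ranges over the $r$-dimensional annihilator $T_{x,y}^\perp$. We therefore usually write $(x,y,\xi)$. For a subset $\cN$ of the conormal bundle, $\cN_x$ and $\cN_y$ denote its fibres over $x$ and $y$. The next lemma says that every family of conormal vectors must move quickly as the block varies.

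\begin{lemma}\label{lem:conormal}
Let $s\ge2$ and $b\ge sr$. Let $G$ be an $s$-finite graph of type $(sr,b;r)$ whose projections are submersions. Let $\cN$ be a nonempty submanifold of its conormal bundle which maps submersively to $G$ with fibres of dimension $h$. Then, at some point of $\cN$, the map $\xi\colon\cN_x\to T^*_xX$ has rank at least $sh$.
\end{lemma}

\begin{proof}
In local coordinates, the form $\sum\xi_i\,dx_i+\sum\eta_j\,dy_j$ vanishes on the conormal bundle. On $\cN$ we therefore have a closed $2$-form
\[\omega=\sum d\xi_i\wedge dx_i=-\sum d\eta_j\wedge dy_j.\]
Shrink $\cN$ so that $\omega$ has constant rank $2\kappa$, the map $\xi$ has constant rank $d$ on the fibres $\cN_x$ and the map $\eta$ has constant rank $d'$ on the fibres $\cN_y$. Suppose that $d<sh$.

Let $D$ be the kernel of $\omega$. If $u$ is tangent to $\cN_x$, then $\omega(u,v)=d\xi(u)\cdot dx(v)$. Since $dx$ is surjective, such a $u$ lies in $D$ exactly when $d\xi(u)=0$. The image of $T\cN_x$ in $T\cN/D$ is thus an isotropic subspace of dimension $d$, so $d\le\kappa$. Similarly, $d'\le\kappa$. It also follows that $D$ contains no nonzero vector tangent to a fibre of $\cN\to G$.

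As $\omega$ is closed, $D$ is integrable. A small piece of a leaf embeds in $G$ as a submanifold $G'$ of dimension $\dim\cN-2\kappa=sr+b-r+h-2\kappa$. Its projection to $X$ has constant rank
\[a'=(\dim\cN-2\kappa)-(\dim\cN-sr-d)=sr-2\kappa+d,\]
and its projection to $Y$ has constant rank $b'=b-2\kappa+d'$. Viewed inside the product of its two images, $G'$ is a graph of type $(a',b';r')$, where
\[r'=r-h-(\kappa-d)-(\kappa-d').\]
Using $h\le r$, we find that
\[a'-sr'=(sh-d)+(s-2)(\kappa-d)+s(\kappa-d')>0,\qquad b'-r'=b-r+h-d>0.\]
By Lemma~\ref{lem:kst}, $G'$ is not $s$-finite, a contradiction.
\end{proof}

The last lemma of this section passes from finite fields to manifolds.

\begin{lemma}\label{lem:transfer}
Suppose that $A(s,t,r)$ fails. Then there are an ultraproduct $\FF$ of finite fields, of characteristic zero, and smooth geometrically irreducible varieties $X$, $Y$, $H$, $W$ over $\FF$ with the following properties. We have $\dim X=sr$ and $\dim Y=tr$, and $H$ has codimension $r$ in $X\times Y$. There is a smooth morphism $\phi\colon W\to H$ such that, for $k=\FF((\tau))$, the nonempty open set $G=\phi(W(k))\subseteq H(k)$ is $K_{s,t}$-free.
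\end{lemma}

\begin{proof}
Take a sequence of counterexamples, defined by the same formulas, in characteristics tending to infinity. By~\eqref{eq:kst} and~\eqref{eq:dense}, they satisfy
\[|V|=\Theta(q^{sr}),\qquad |U|=\Theta(q^{tr}),\qquad |E|=\Theta(q^{(s+t-1)r}).\]
Their ultraproduct is a $K_{s,t}$-free definable graph $(U,V;E)$ over $\FF$. By Lemma~\ref{lem:psf}(2), $E$ is the projection of the $\FF$-points of an algebraic set, in which we may assume that the $\FF$-points are Zariski dense. By Lemma~\ref{lem:psf}(3), some component $W$ of this set dominates a variety $H$ of dimension $(s+t-1)r$. Let $X$ and $Y$ be the closures of the projections of $H$ to the sides of $V$ and $U$, respectively.

By generic smoothness, we may pass to open subsets so that all four varieties and the projection $\phi$ are smooth. They have smooth $\FF$-points, so they are geometrically irreducible. The set $G$ is open because $\phi$ is a submersion. By Lemma~\ref{lem:psf}(1), a $K_{s,t}$ in $G$ would give one in $\phi(W(\FF))\subseteq E$. Finally, $G$ has type $(sr-e_1,tr-e_2;r-e_1-e_2)$ for some $e_1,e_2\ge0$, and Lemma~\ref{lem:kst} forces $e_1=e_2=0$.
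\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The heart of the matter is the following result, valid over any field $k$ as above.

\begin{theorem}\label{thm:geom}
Let $r\ge1$, let $X$ and $Y$ be smooth irreducible varieties over $k$ of dimensions $4r$ and $6r$, and let $H\subseteq X\times Y$ be a smooth irreducible subvariety of codimension $r$. Then every nonempty open subset $G$ of $H(k)$ contains a $K_{4,6}$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that Theorem~\ref{thm:geom} and Lemmas~\ref{lem:transfer} and~\ref{lem:link} give $A(s,t,r)$ for all $s\ge4$, $t\ge6$ and $r\ge1$. Take a $K_{s,t}$-free graph of complexity at most $C$ with at least one edge. By Lemma~\ref{lem:psf}(3), there are bounded integers $a,b,r\ge0$ with $n=\Theta(q^a)$, $m=\Theta(q^b)$ and $|E|=\Theta(mnq^{-r})$. If $r=0$, then~\eqref{eq:kst} shows that $m$ or $n$ is bounded, so $|E|=O(m+n)$. Otherwise, $A(s,t,r)$ gives $a\le sr-1$ or $b\le tr-1$. Hence $q^{-r}$ is $O((qn)^{-1/s})$ or $O((qm)^{-1/t})$, as required.

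For the rest of this section, suppose that $G$ is a counterexample to Theorem~\ref{thm:geom}. In particular, it is $4$-finite. We are free to shrink $G$ and to replace the varieties by dense open subsets. By Lemma~\ref{lem:kst}, we may assume that $H\to X$ and $H\to Y$ are smooth. We may also assume that $H\to X$ has geometrically irreducible fibres. To arrange this, replace $X$ by the generically \'etale cover whose function field is the algebraic closure of $k(X)$ in $k(H)$. This cover is locally injective on $k$-points, so a small enough $G$ is unchanged as a graph.

We say that a tuple $(y_1,y_2,y_3,y_4)$ of blocks \emph{splits at $x$} if, for every open set containing $x$, there are tuples arbitrarily close to it with two distinct common neighbours in that open set. A limit of tuples that split at $x$ also splits at $x$.

Let $P$ be the variety of triples $(x,y,\gamma)$ with $(x,y)\in H$ and $\gamma\in T_{x,y}$. It is a vector bundle over $H$, of total dimension $12r$. Call a triple \emph{regular} if $\gamma\ne0$ and the map $P\to TX$ sending $(x,y,\gamma)$ to $(x,\gamma)$ is smooth there.

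\begin{lemma}\label{lem:regular}
The regular triples form a dense open subset $P^\circ$ of $P$. If $(x,y_i)\in G$ and $(x,y_i,\gamma)\in P^\circ(k)$ for $1\le i\le4$, then $(y_1,\dots,y_4)$ splits at $x$.
\end{lemma}

\begin{proof}
If there are no regular triples, then $P\to TX$ has constant corank $e\ge1$ on some open set lying over $G$. Its fibres there have dimension $4r+e$. Taking four distinct elements of a fibre, we obtain a manifold of tuples $(x,\gamma,y_1,\dots,y_4)$ of dimension $8r-e+4(4r+e)>24r$. After shrinking, the corresponding tuples $(x,y_1,\dots,y_4)$ form a manifold $\Sigma$ on which $c=\dim\bigcap_iT_{x,y_i}$ is constant, and $\dim\Sigma>24r-c$.

On the other hand, all tuples $(x,y_1,\dots,y_4)$ with $y_i\in Y_x$ form a manifold of dimension $24r$. The differential of its projection to $Y^4$ has kernel $\bigcap_iT_{x,y_i}$, and hence has rank $24r-c$ along $\Sigma$. So $\Sigma\to Y^4$ has a fibre of positive dimension, contradicting $4$-finiteness.

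For the second claim, let $F=0$ be a system of $r$ local equations for $G$ near $(x,y_i)$. Consider the $2r$ equations
\[F(x,y)=0,\qquad \epsilon^{-1}\bigl(F(x+\epsilon\gamma,y)-F(x,y)\bigr)=0\]
in the unknown $y$. They are analytic in $\epsilon$. At $\epsilon=0$, they are solved by $y_i$, and regularity says that their derivative in $y$ is surjective. For small $\epsilon\ne0$, there is therefore a block near $y_i$ adjacent to both $x$ and $x+\epsilon\gamma$.
\end{proof}

The condition in Lemma~\ref{lem:regular} involves all four blocks. The key step is to replace it by a condition on only two of them.

\begin{lemma}\label{lem:pair}
After shrinking $X$, there are an integer $h$ with $1\le h\le r$ and a subvariety $\cN$ of the conormal bundle of $H$ with the following properties.
\begin{enumerate}
\item The map $\cN\to H$ is smooth with fibres of dimension $h$, and $\cN$ has a $k$-point over $G$.
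\item For each $x$, the map $\xi$ is a smooth morphism from $\cN_x$ to a linear subspace $\Xi_x\subseteq T_x^*X$ of dimension $4h$.
\item If $(x,y_1,\xi)$ and $(x,y_2,\xi)$ are $k$-points of $\cN$ over $G$, then $(y_1,y_2,y_3,y_4)$ splits at $x$ for all $y_3,y_4\in Y_x$ sufficiently close to $y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fourfold fibre power of $P^\circ$ over $TX$ is smooth of dimension $24r$. Let $\cM$ be its component containing the diagonal. It is invariant under permutations of the four blocks. Its $k$-points with all four edges in $G$ are Zariski dense, as one sees by looking near the diagonal. The generic fibre of $\cM\to X$ is smooth and connected, and it contains the generic fibre of $P^\circ\to X$, which is geometrically irreducible. It is therefore geometrically irreducible itself.

Let $\Sigma$ be a smooth, permutation-invariant, dense open subset of the image of $\cM$ under the map forgetting $\gamma$, chosen so that $c=\dim\bigcap_iT_{x,y_i}$ is constant on $\Sigma$. Then $c\ge1$ and $\dim\Sigma\ge24r-c$. Since $\dim X=4r$, the space of \emph{relations}
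\[\xi_1+\xi_2+\xi_3+\xi_4=0,\qquad\xi_i\in T_{x,y_i}^\perp,\]
also has dimension $c$. These spaces form a vector bundle $\cR$ over $\Sigma$, with $\dim\cR\ge24r$.

Let $\overline\cN$ be the closure of the image of $\cR$ under the map to $(x,y_i,\xi_i)$. By symmetry, it does not depend on $i$. It is irreducible and invariant under scaling $\xi$, it dominates $H$, and it is not contained in the zero section. So its general fibre over $H$ has some dimension $h$ with $1\le h\le r$. Let $d$ be the generic rank of $\xi$ on the fibres over $X$. Let $\cN$ be the dense open subset of $\overline\cN$ on which the map to $H$ is smooth and this rank is attained. It is invariant under nonzero scalars, and its $k$-points over $G$ are Zariski dense. This gives~(1), and Lemma~\ref{lem:conormal} gives $d\ge4h$.

After shrinking $X$, we may assume for every $x$ that $\cR_x$ and $\cN_x$ are geometrically irreducible, that $\dim\cR_x\ge20r$ and that each of the four maps from $\cR_x$ dominates $\cN_x$. Let $\Xi_x$ be the closure of $\xi(\cN_x)$, an irreducible cone of dimension $d$. The fibres of $\xi$ on $\cN_x$ have dimension $5r+h-d$. The image of $\cR_x$ in $\Xi_x^4$ therefore has dimension at least
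\[20r-4(5r+h-d)=4(d-h)\ge3d.\]
But $\xi_4$ is determined by $\xi_1,\xi_2,\xi_3$. It follows that $d=4h$ and that $(\xi_1,\xi_2,\xi_3)$ ranges over a dense subset of $\Xi_x^3$. Hence $\Xi_x+\Xi_x+\Xi_x\subseteq\Xi_x$, so the closed cone $\Xi_x$ is a linear space. This proves~(2).

Now fix $x$ and let
\[\cZ=\{(\nu_1,\nu_2,\nu_3,\nu_4)\in\cN_x^4:\xi(\nu_1)+\xi(\nu_2)+\xi(\nu_3)+\xi(\nu_4)=0\}.\]
By~(2), $\cZ$ is smooth of dimension $4(5r+h)-4h=20r$, and its projection to $(\nu_3,\nu_4)$ is smooth. We claim that $\cZ$ is geometrically irreducible. It suffices to show this for a general fibre of that projection, namely, for
\[\cZ_\zeta=\{(\nu_1,\nu_2):\xi(\nu_2)=\zeta-\xi(\nu_1)\},\qquad\zeta\in\Xi_x\text{ general}.\]
Working over the algebraic closure of $k$, factor $\xi$ as a map with irreducible general fibres followed by a finite normal cover of $\Xi_x$. For general $\zeta$, this cover and its pullback under $\xi\mapsto\zeta-\xi$ have no common branch divisor. The intersection of their Galois closures is then unramified in codimension one. It is trivial, by purity of the branch locus and the simple connectedness of affine space in characteristic zero. So the two covers are linearly disjoint, and exactly one component of $\cZ_\zeta$ dominates $\Xi_x$. As $\cZ_\zeta$ is smooth over $\Xi_x$, there are no other components. This proves the claim.

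Comparing dimensions, we see that $\cR_x$ contains a dense open subset of $\cZ$. At a $k$-point of this subset, the vectors $\gamma\in\bigcap_iT_{x,y_i}$ that are regular for all four blocks form a nonempty Zariski open subset of a vector space over $k$, so one of them is defined over $k$. By Lemma~\ref{lem:regular}, the tuple splits at $x$ if its edges lie in $G$. Taking limits, the same holds at \emph{every} $k$-point of $\cZ$ whose edges lie in $G$.

Finally, let $\nu_1=(x,y_1,\xi)$ and $\nu_2=(x,y_2,\xi)$ be as in~(3). By~(1), any $y_3,y_4\in Y_x$ close to $y_2$ lift to $\nu_3,\nu_4\in\cN_x(k)$. By~(2), for small $\epsilon\ne0$ there is $\nu_1(\epsilon)\in\cN_x(k)$, tending to $\nu_1$ as $\epsilon\to0$, such that $(\nu_1(\epsilon),-\nu_2,\epsilon\nu_3,\epsilon\nu_4)\in\cZ$. The corresponding tuples of blocks split at $x$ and tend to $(y_1,y_2,y_3,y_4)$, which proves~(3).
\end{proof}

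We next find a pair as in Lemma~\ref{lem:pair}(3) with many other common neighbours.

\begin{lemma}\label{lem:far}
There are $k$-points $(x,y_1,\xi)$ and $(x,y_2,\xi)$ of $\cN$ over $G$, with $y_1\ne y_2$, and a common neighbour $x'\ne x$ of $y_1$ and $y_2$, such that $X_{y_1}$ and $X_{y_2}$ are transversal at $x'$, while $Y_x$ and $Y_{x'}$ are transversal at $y_2$.
\end{lemma}

\begin{proof}
Choose an edge $(x_0,y_0)\in G$ in the image of $\cN(k)$. The graph $G\cap(X\times Y_{x_0})$ has type $(4r,5r;r)$ and is $4$-finite. By Lemma~\ref{lem:kst}, its projections are submersions on a dense open set. At an edge $(x,y)$ of this set, $Y_x$ and $Y_{x_0}$ are transversal at $y$, and in particular $x\ne x_0$. Apply Lemma~\ref{lem:conormal} to the part of $\cN(k)$ lying over this set. We obtain $\nu=(x,y,\xi)$ at which $\xi$, restricted to the part of $\cN_x$ over $Y_{x_0}$, is a submersion to $\Xi_x$.

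Fix this $x$, and let $F=0$ be local equations for $G$ near $(x_0,y)$. We have shown that
\begin{equation}\label{eq:sub}
\cN_x(k)\to k^r\times\Xi_x,\qquad(x,y',\xi')\mapsto(F(x_0,y'),\xi')
\end{equation}
is a submersion at $\nu$. Its fibres have dimension $5r+h-r-4h>0$.

Let $\cT$ be the manifold of pairs $(\nu_1,\nu_2)$ in $\cN_x(k)$ near $(\nu,\nu)$ with $\xi(\nu_1)=\xi(\nu_2)$. Let $\cT'\subseteq X\times\cT$ be defined near $(x_0,\nu,\nu)$ by
\[F(x',y_1)=F(x',y_2)=0.\]
Since~\eqref{eq:sub} is a submersion, these $2r$ equations have independent differentials, so $\cT'$ is a manifold of dimension $\dim\cT+2r$. Since~\eqref{eq:sub} has fibres of positive dimension, $\cT'$ has points with $y_1\ne y_2$ arbitrarily close to $(x_0,\nu,\nu)$. Choose such a point at which the projection $\cT'\to\cT$ has locally constant corank $e$. The fibre through it is a manifold $Z\subseteq X_{y_1}\cap X_{y_2}$ of dimension $2r+e$.

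The graph between $Z$ and $Y\setminus\{y_1,y_2\}$ has type $(2r+e,6r;r)$. It is $2$-finite, because $G$ is $4$-finite, so Lemma~\ref{lem:kst} gives $e=0$. This means that the $2r$ equations have surjective derivative in $x'$, which is the first transversality statement. The second holds because we have stayed close to $(x_0,\nu,\nu)$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:geom}. Take $x,x',y_1,y_2$ as in Lemma~\ref{lem:far}. Let $Z$ be a small open piece of $X_{y_1}\cap X_{y_2}$ around $x'$, and let $O$ be a small open piece of $Y_x$ around $y_2$, with $y_1$ and $y_2$ removed. By the two transversality statements, the graph between $Z$ and $O$ has type $(2r,5r;r)$, and it is $2$-finite. By Lemma~\ref{lem:kst}, we may shrink it so that its projection to $O$ is a submersion.

The tuples $(y,x_1,\dots,x_4)$, where $y\in O$ and the $x_j\in Z$ are distinct neighbours of $y$, then form a manifold $\cS$ of dimension $9r$. Shrink $\cS$ so that its projection to $Z^4$ has constant corank $e$. The fibres have dimension $r+e$. Taking two distinct elements of a fibre, we obtain a manifold of tuples $(y_3,y_4,x_1,\dots,x_4)$ of dimension $10r+e$. Its projection to $O^2$ has finite fibres, so $e=0$ and this projection is an immersion at some point. Fix such a point.

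A vector in $\bigcap_{i=1}^4T_{x_j,y_i}$ would give a tangent vector to this manifold that moves only $x_j$, so it must be zero. The four manifolds $X_{y_i}$ therefore meet transversally at each of $x_1,\dots,x_4$, and these common neighbours persist under every small perturbation of $(y_1,\dots,y_4)$. By Lemma~\ref{lem:pair}(3), some arbitrarily small perturbation also has two common neighbours near $x$. This gives four distinct blocks with six distinct common neighbours, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:one}}

By Lemma~\ref{lem:link}, it suffices to prove $A(3,4,1)$. Suppose it fails, and take $\FF$, $k$, $X$, $Y$, $H$, $W$ and $G$ from Lemma~\ref{lem:transfer}. Thus $\dim X=3$, $\dim Y=4$ and $G$ is $K_{3,4}$-free. As before, we may assume that both projections of $H$ are smooth. Let $G_0=\phi(W(\FF))$. By Hensel's lemma, every $\FF[[\tau]]$-point of $H$ whose reduction lies in $G_0$ belongs to $G$.

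By Lemma~\ref{lem:conormal} with $h=1$, the Gauss map $(x,y)\mapsto(x,T_{x,y})$ from $H$ to the five-dimensional variety of tangent planes of $X$ is dominant. Shrink $H$ so that this map is smooth. Its fibres, which we call \emph{Gauss fibres}, are curves. The triples $(x,y_1,y_2)$ with $T_{x,y_1}=T_{x,y_2}$ form a smooth variety of dimension $7$. Let $\cT$ be its component containing the diagonal.

The $\FF$-points of $\cT$ with both edges in $G_0$ are Zariski dense. Indeed, the pullback of $W\times W$ to $\cT$ is smooth over $\cT$ and has an $\FF$-point over the diagonal. The component through that point is geometrically irreducible and dominates $\cT$, so Lemma~\ref{lem:psf}(1) applies. Fix such a point $(x,y_1,y_2)$ with $y_1\ne y_2$ at which the projection $\psi\colon\cT\to Y\times Y$ has its maximal rank.

Choose formal coordinates $(z_1,z_2,w)$ over $\FF$ centred at $x$, with $dw$ vanishing on the common tangent plane. For $y$ near $y_1$ or $y_2$, the surface $X_y$ is a graph $w=f_y(z)$. Here $f$ is a power series over $\FF$ in $z$ and the coordinates of $y$. It converges whenever these variables lie in $\tau\FF[[\tau]]$, and all the resulting pairs are edges of $G$. Since the Gauss map is smooth, there are formal coordinates $(c,a_1,a_2,\ell)$ centred at $y_i$ such that
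\begin{equation}\label{eq:jet}
f_y(z)-f_{y_i}(z)=c+a_1z_1+a_2z_2+R_i(z,y),\qquad R_i\in(z_1,z_2)^2\cdot(c,a_1,a_2,\ell).
\end{equation}
The series $f_{y_1}-f_{y_2}$ has no constant or linear term. Let $Q$ be its quadratic part. The kernel of $d\psi$ is the radical of $Q$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1: $Q$ is degenerate.}
Then $\psi$ has constant rank less than $7$ near our point. For every nearby $p\in\cT(k)$, which we again write as $(x,y_1,y_2)$, the fibre of $\psi$ through $p$ therefore gives a smooth curve germ $B$ through $x$ along which $X_{y_1}$ and $X_{y_2}$ are tangent. Let $\delta\ne0$ be tangent to the Gauss fibre at $(x,y_1)$, and let $g(z)$ be the derivative of $f_y(z)$ in the direction $\delta$ at $y=y_1$.

We claim that $g$ vanishes on $B$. The vector $(0,\delta,0)$ is tangent to $\cT$ at $p$, so $(\delta,0)$ is in the image of $d\psi$. By the constant rank theorem, the same holds at every nearby point of the fibre. Differentiate the equation $f_{y_1}(z)=f_{y_2}(z)$ along a preimage of $(\delta,0)$ at such a point. The two gradients in $z$ agree there, so we get $g(z)=0$, as claimed.

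Suppose that $g$ is not identically zero for some $p$. Its zero set then contains only finitely many smooth curve germs through $x$. Moving $y_2$ along the Gauss fibre does not change $g$, so two different choices of $y_2$ give the same germ $B$. These two blocks and $y_1$ have infinitely many common neighbours, a contradiction. If instead $g$ is identically zero for every $p$, then $f_{y_1}$ is constant as $y_1$ moves along the Gauss fibre, which is again a contradiction.

\medskip
\noindent\textbf{Case 2: $Q$ is nondegenerate and isotropic over $\FF$.}
By the formal Morse lemma, we may choose $z$ so that $f_{y_1}-f_{y_2}=z_1z_2$. The two coordinate axes then consist of common neighbours of $y_1$ and $y_2$. For $a=(a_1,a_2)$, let $y(a)$ be the block near $y_2$ with coordinates $(0,a_1,a_2,\tau)$, and put
\[g_a=f_{y(a)}-f_{y_2},\qquad\Phi(a,u)=g_a(u,0)/u,\qquad\Psi(a,v)=g_a(0,v)/v.\]
By~\eqref{eq:jet}, $\Phi(a,0)=a_1$ and $\Psi(a,0)=a_2$. The equations $\Phi=\Psi=0$ therefore have an analytic solution $a=a(u,v)$ near the origin, with $a(0,0)=0$. If $J$ is the Jacobian matrix of $(\Phi,\Psi)$ with respect to $a$, then the Jacobian matrix of $a(u,v)$ is
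\[-J^{-1}\operatorname{diag}(\partial_u\Phi,\partial_v\Psi).\]

If $\partial_u\Phi$ vanished identically along the solution, then $a$ would not depend on $u$, and $g_0$ would vanish on the first axis. The blocks $y_1$, $y_2$ and $y(0)$ would then have infinitely many common neighbours. The same applies to $\partial_v\Psi$. We may therefore choose small nonzero $u$ and $v$ at which both derivatives are nonzero. The map $(u,v)\mapsto a$ is open there, so we may also assume that $a_1a_2\ne0$.

Now $g_a$ has two simple zeros on each axis, one of which is the origin. Change the coordinate $c$ of $y(a)$ to a small nonzero value. The simple zeros persist and move off the origin, so the new block has four common neighbours with $y_1$ and $y_2$. This is a contradiction.

\medskip
\noindent\textbf{Case 3: $Q$ is anisotropic over $\FF$.}
Let $\beta=Q(1,0)$, and let $y_1'$ be the block near $y_1$ with coordinates $(-\beta\tau^2,0,0,0)$. Then
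\[\theta(z)=\tau^{-2}(f_{y_1'}-f_{y_2})(\tau z)\]
lies in $\FF[z_1,z_2][[\tau]]$ and reduces to $Q-\beta$ modulo $\tau$. The ring $A=\FF[z_1,z_2][[\tau]]/(\theta)$ is $\tau$-adically complete, and $A/\tau A$ is the coordinate ring of the smooth affine conic $\Gamma$ given by $Q=\beta$. Each of the infinitely many points of $\Gamma(\FF)$ lifts to a zero $p\in\FF[[\tau]]^2$ of $\theta$, and so to a common neighbour $z=\tau p$ of $y_1'$ and $y_2$.

Choose three such zeros $p_1,p_2,p_3$ with distinct reductions. The reductions are not collinear. By~\eqref{eq:jet}, the three equations $f_y(\tau p_j)=f_{y_2}(\tau p_j)$ therefore have independent differentials at $y=y_2$. As $\dim Y=4$, they have a solution $y_3\ne y_2$ congruent to $y_2$ modulo $\tau^2$.

The class of $(f_{y_3}-f_{y_2})(\tau z)$ in $A$ is nonzero, since otherwise $y_1'$, $y_2$ and $y_3$ would have infinitely many common neighbours. Write it as $\tau^eg$, where $e\ge2$ and the reduction $\bar g\in\FF[\Gamma]$ is nonzero. As $\bar g$ has three zeros on $\Gamma$, it is not an affine function of $z$. It therefore has a pole of order at least $2$ at one of the two points at infinity of $\Gamma$. These points are conjugate over $\FF$, so it has a pole of the same order at the other. Hence $(1:z_1:z_2:\bar g)$ maps $\Gamma$ birationally to a nondegenerate space curve of degree at least $4$.

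In characteristic zero, the monodromy group of a general plane section of such a curve is the full symmetric group~\cite[Chapter~III, \S1]{ACGH}. The variety of transversal plane sections with four distinct marked points is thus geometrically irreducible. By Lemma~\ref{lem:psf}(1), there are $\alpha_0,\alpha_1,\alpha_2\in\FF$ such that
\begin{equation}\label{eq:red}
\bar g+\alpha_0+\alpha_1z_1+\alpha_2z_2
\end{equation}
has four simple zeros in $\Gamma(\FF)$. Let $y$ be obtained from $y_3$ by adding $(\tau^e\alpha_0,\tau^{e-1}\alpha_1,\tau^{e-1}\alpha_2,0)$ to its coordinates. By~\eqref{eq:jet}, the class of $(f_y-f_{y_2})(\tau z)$ in $A$ is $\tau^e$ times an element reducing to~\eqref{eq:red}. By Hensel's lemma, the distinct blocks $y_1'$, $y_2$ and $y$ have four common neighbours. This final contradiction completes the proof. \qed

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves out the pairs $(4,4)$, $(4,5)$, $(5,5)$ and $(3,t)$ with $t\ge4$. For these, Theorem~\ref{thm:one} shows that an algebraic example in large characteristic would need its edges to have codimension at least two. Our argument in arbitrary codimension needs $s\ge4$ because it uses two tangent blocks and two free ones, and it needs $t\ge6$ in Lemma~\ref{lem:far}. We expect that these restrictions can be removed. It would also be interesting to know how far beyond $t=s$ the obstruction extends in arbitrary codimension. Bukh's construction~\cite{Bukh} indicates that it cannot extend past an exponential function of $s$.

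Our results leave three routes open to anyone seeking a positive answer to Question~\ref{qn}. One may work in small characteristic, where generic smoothness fails. One may let the complexity grow with $q$, for instance by using large powers of the Frobenius map. Or one may pass to a subgraph that is not definable, as Conlon~\cite{Con} does by choosing his polynomials one at a time. Regarding this last route, we close with the following problem.

\begin{question}
Fix $s\ge4$ and $\delta>0$. Let $G$ be a graph of bounded complexity in large characteristic, with parts of size $n$ and $\Omega(n^{2-1/s})$ edges. For large $n$, must every subgraph with at least a $\delta$-fraction of the edges of $G$ contain a $K_{s,s}$?
\end{question}

\end{document}
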